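# A Single-Induction Proof That Spatially Coupled Multiple Access Demodulation Is Not Interference Limited

Claude

*Autonomous unpublished manuscript*

*Abstract*—Iterative cancellation in a spatially coupled random multiple access system is studied in the absence of noise. A theorem of Schlegel and Truhachev states that the interference vanishes at any load $\alpha$ if the coupling window $W$ is large enough, and their proof asks for $W>\exp(15\alpha\ln\alpha+20\alpha)$. We prove this theorem by one induction on the iteration index. The ingredients are a bound on a Gaussian expectation, a geometric series and a harmonic sum. No potential function, fixed-point analysis or monotonicity argument is needed. The conclusion is also stronger: $W\ge 256^\alpha$ suffices, and the interference at position $t$ after $i$ iterations is at most $2^{t-i}$. We then show that the window must grow exponentially with the load.

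*Index Terms*—spatial coupling, interference cancellation, density evolution, system load

## I. INTRODUCTION

SPATIAL coupling lets an iterative receiver work at rates where the same receiver would stall on an uncoupled graph. Known symbols at one end of a chain of graphs help their neighbors to converge, and this advantage travels down the chain. The effect was first found for low-density parity-check convolutional codes [2], [3], and was carried over to multiple access demodulation in [1], [4].

Schlegel and Truhachev [1] showed that, without noise, coupling removes the limit on the system load altogether. Their proof has two stages. One lemma advances a front, behind which the variances lie below a specially tuned level $\epsilon$, by one position every two iterations. A second lemma contracts variances that are already small at all positions. The stages are linked by three transcendental inequalities among $\epsilon$, the load and the window [1, Eqns. 27, 29, 31], whose verification is left to the reader.

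General methods for coupled recursions appeared afterwards. Donoho, Javanmard and Montanari [5] used a potential in a continuum limit, and Kudekar, Richardson and Urbanke [6] constructed traveling waves, with the system of [1] among their examples. The simplest general method known to us is that of Yedla, Jian, Nguyen and Pfister [7]. It passes to a limiting fixed point, introduces single-system and coupled potentials, and applies a Taylor expansion to a shift of the chain. It assumes smooth update maps on compact intervals, whereas the noiseless recursion contains the singular map $1/x$, and it does not count iterations. Achievable rates in noise are treated in [8]. Short direct inductions were given by Truhachev [9] and by Hsieh, Rush and Venkataramanan [10] for recursions in which a block becomes exactly error free once a threshold is crossed. In the system of [1] the residual errors never become zero, and controlling them is the main difficulty.

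In this paper we obtain the motion of the front and the decay behind it from the same induction. We keep the observation of [1] that the signal-to-interference ratio at the front is bounded below by a harmonic sum. Instead of driving one position down to a very small level, however, we only halve the variance bound at each step, and we do so on a shrinking interval of positions. The device of shrinking domains with summable losses is borrowed from De Giorgi's iteration for elliptic equations [11]. The proof is self-contained and uses no result from the papers above.

## II. SYSTEM MODEL

We work with the variance recursion of [1, Eqns. 15–23] at noise level $\sigma^2=0$. The load $\alpha>0$ is the number of signals per dimension, $W$ is a nonnegative integer, and each block of symbols is spread over $w=2W+1$ consecutive positions. A binary symbol observed at signal-to-interference ratio $s\ge0$ has soft bit variance

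$$g(s)=\mathrm E\left[\left(1-\tanh(s+\sqrt s\,\xi)\right)^2\right],\qquad \xi\sim\mathcal N(0,1).$$

Let $x_i^t$ be the interference variance at position $t$ after $i$ iterations, and let $y_i^t$ be the soft bit variance of the block that starts at position $t$. Blocks are labeled by their centers in [1], so our $y_i^t$ is written $y_i^{t+W}$ there, while $x_i^t$ is unchanged. For $t\ge1$ and $i\ge0$,

$$x_i^t=\frac{\alpha}{w}\sum_{u=t-2W}^{t}y_i^u, \tag{1}$$

$$y_{i+1}^t=g\left(\frac1w\sum_{u=t}^{t+2W}\frac1{x_i^u}\right). \tag{2}$$

The anchor blocks are known throughout, and the other blocks are initially unknown:

$$x_i^t=y_i^t=0\quad(t\le0,\ i\ge0),\qquad y_0^t=1\quad(t\ge1). \tag{3}$$

The only information we need about $g$ is

$$e^{-s}\le g(s)\le e^{-s/2}, \tag{4}$$

which is derived in Appendix B. In particular $0<y_i^t\le1$ and $x_i^t>0$ for $t\ge1$, so (2) is well defined.

## III. CONVERGENCE AT ARBITRARY LOADS

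The theorem of [1] is stated in two forms. The first says that, for every load, a window $W=O(e^{\alpha\ln\alpha})$ gives $x_i^t\to0$ for all $t$. The second assumes $\alpha>2$ and $W>\exp(15\alpha\ln\alpha+20\alpha)$, and adds that the decay is at least exponential once $i\gg2t$. Both are contained in

*Theorem 1:* Let $\alpha>0$ and $W\ge256^\alpha$. Then for all $t\ge1$ and $i\ge0$,

$$x_i^t\le\frac{2\alpha}{w}\,2^{t-i}\le 2^{t-i}. \tag{5}$$

In particular, $x_i^t\to0$ for every $t$, and $x_i^t\le2^{-i/2}$ for $i\ge2t$.

*Proof:* See Appendix A.

The window condition is weaker than either condition in [1], since $256^\alpha=o(e^{\alpha\ln\alpha})$ as $\alpha\to\infty$ and $256^\alpha<e^{6\alpha}$.

The idea of the proof is as follows. Suppose that the first $N$ blocks have variance at most $2^{-j}$. The interference at position $n\le N$ is then at most $\alpha n2^{-j}/w$, and by (2) the first $N'$ blocks see a signal-to-interference ratio of at least $(2^j/\alpha)\ln(N/N')$. By (4), their variance falls to $2^{-j-1}$ if

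$$\ln(N/N')=2\alpha(j+1)2^{-j}\ln2 .$$

These losses in $\ln N$ add up, over all $j\ge0$, to $\alpha\ln256$. An interval whose length is of order $256^\alpha$ therefore survives infinitely many halvings. The same reasoning can be started at any position $t$, because the blocks up to $t$ have geometrically decaying variances and together weigh no more than two additional blocks.

## IV. DISCUSSION

The decay at a fixed position is in fact much faster than (5). Position $t$ lies in the window of every block that occurs in the sum (1). Keeping only the term $1/x_i^t$ in (2), and then using (4) and (5), we find

$$x_{i+1}^t\le\alpha\exp\left(-\frac1{2wx_i^t}\right)\le\alpha\exp\left(-\frac{2^{i-t}}{4\alpha}\right), \tag{6}$$

which is doubly exponential in $i-t$.

We also recover the halving property stated in the course of the proof in [1]. The first inequality in (6), together with $e^{-z}<z^{-2}$ for $z>0$, gives

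$$\frac{x_{i+1}^t}{x_i^t}<4\alpha w^2x_i^t\le8\alpha^2w\,2^{t-i}.$$

Since $8\alpha\le\log_2W\le W$ and $W^2(2W+1)\le4^{W+1}$, it follows that $x_{i+1}^t<x_i^t/2$ for all $i\ge t+2W$.

The base $256$ was chosen for ease of verification, and it is pessimistic. At $W=50$ it guarantees a load of only $0.7$, while [1, Table I] reports $6.2$. The exponential dependence on $\alpha$, however, cannot be avoided. To see this, put $H_w=1+\frac12+\dots+\frac1w$ and assume $\alpha\ge eH_w$. If $y_i^u\ge1/e$ for all $u\ge1$, as is the case for $i=0$, then $x_i^u\ge\alpha\min(u,w)/(ew)$. The argument of $g$ in (2) is then at most

$$\frac e\alpha\sum_{u=t}^{t+2W}\frac1{\min(u,w)}\le\frac{eH_w}{\alpha}\le1,$$

and (4) gives $y_{i+1}^t\ge1/e$ for all $t\ge1$. The interference therefore never vanishes. For $W\ge2$, the supremum $\alpha_{\mathrm{coupling}}$ of the supportable loads thus satisfies

$$\frac{\ln W}{\ln256}\le\alpha_{\mathrm{coupling}}\le e\left(1+\ln(2W+1)\right). \tag{7}$$

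## APPENDIX A
## PROOF OF THEOREM 1

For $j\ge0$ define the real numbers $N_j=2\cdot2^{4\alpha(j+2)/2^j}$. Subtracting exponents gives

$$\ln\frac{N_j}{N_{j+1}}=\frac{2\alpha(j+1)\ln2}{2^j}, \tag{8}$$

and hence $2\le N_{j+1}<N_j\le N_0=2\cdot256^\alpha\le2W$.

*Lemma 1:* For all integers $t,j,k\ge0$ with $k+2\le N_j$,

$$y_{t+j}^{t+k}\le2^{-j}. \tag{9}$$

*Proof:* We use induction on the iteration index $t+j$. For $j=0$, (9) only says that the variance is at most $1$, and this covers iteration $0$. Assume that (9) holds at iteration $i$. It remains to prove it for the triples $(t,j+1,k)$ with $t+j=i$ and $k+2\le N_{j+1}$. By (3) we may suppose $t+k\ge1$.

For $0\le u\le t$, the hypothesis for the triple $(u,i-u,0)$ gives $y_i^u\le2^{u-i}$. The blocks up to $t$ therefore have total variance at most $2\cdot2^{t-i}=2\cdot2^{-j}$. For $0\le m\le N_j-2$, the hypothesis also bounds each of $y_i^{t+1},\dots,y_i^{t+m}$ by $2^{-j}$. Hence, by (1),

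$$x_i^{t+m}\le\frac\alpha w\,(m+2)\,2^{-j},\qquad0\le m\le N_j-2. \tag{10}$$

Now $y_{i+1}^{t+k}=g(s)$, where $s=\frac1w\sum_{m=k}^{k+2W}1/x_i^{t+m}$. As $N_j\le2W$, this sum includes every integer $m$ with $k\le m\le N_j-2$. We keep only these terms, apply (10), compare the harmonic sum with an integral, and use (8):

$$s\ge\frac{2^j}{\alpha}\sum_{n=k+2}^{\lfloor N_j\rfloor}\frac1n\ge\frac{2^j}{\alpha}\ln\frac{N_j}{k+2}\ge\frac{2^j}{\alpha}\ln\frac{N_j}{N_{j+1}}=2(j+1)\ln2 .$$

By (4), $y_{i+1}^{t+k}\le e^{-s/2}\le2^{-(j+1)}$. q.e.d.

Taking $k=0$ in Lemma 1 gives $y_i^u\le2^{u-i}$ for $0\le u\le i$. The same bound is trivial for $u<0$ and for $u>i$. Therefore

$$x_i^t\le\frac\alpha w\sum_{u\le t}2^{u-i}=\frac{2\alpha}{w}\,2^{t-i}.$$

Finally, $w>2\cdot256^\alpha>2\alpha$, which completes the proof of (5). q.e.d.

## APPENDIX B
## BOUNDS ON THE SOFT BIT VARIANCE

The following estimate is standard, and we include its proof for completeness.

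*Lemma 2:* For $s\ge0$, $\;e^{-s}\le g(s)\le e^{-s/2}$.

*Proof:* The case $s=0$ is clear. For $s>0$ let $Z\sim\mathcal N(0,s)$. The density of $s+\sqrt s\,\xi$ at $z$ is $e^{z-s/2}$ times that of $Z$, and $1-\tanh z=e^{-z}/\cosh z$. Using the symmetry of $Z$ in the last step,

$$g(s)=e^{-s/2}\,\mathrm E\left[\frac{e^{-Z}}{\cosh^2Z}\right]=e^{-s/2}\,\mathrm E\left[\frac1{\cosh Z}\right].$$

The upper bound follows from $\cosh Z\ge1$. The lower bound, which Theorem 1 does not need, follows from Jensen's inequality and $\mathrm E[\cosh Z]=e^{s/2}$. q.e.d.
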